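\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\head}{\mathrm{head}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\adj}{\mathrm{adj}}

\title{Vertex Sparsification for Edge Connectivity \\ without Expander Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{connectivity-$c$ mimicking network} for a graph with $k$ terminals reproduces the minimum cut value of every bipartition of the terminals, truncated at $c$. Liu \cite{Liu23} (ITCS 2023) proved that $O(kc^3)$ edges always suffice, and that a network with $O(kc^3\log^{3/2}n\log\log n)$ edges can be found in randomized polynomial time. That algorithm combines an expander decomposition with representative sets in matroids. We give one short proof of both results, which also removes the logarithmic factors: a network with at most $2kc^3$ edges can be found in randomized polynomial time. The graph is never decomposed, and the only tools are Menger's theorem, the Schwartz--Zippel lemma and Gaussian elimination.
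\end{abstract}

\section{Introduction}
\label{sec:intro}

A sparsifier is a small graph that can stand in for a large one on a chosen family of queries. If every cut may be queried, one keeps the vertices and thins out the edges \cite{BK96}. If the queries only ask how to separate a set $\T$ of $k$ \emph{terminals}, one can hope to discard most of the vertices too. Indeed, the minimum cut values of all bipartitions of $\T$ can be reproduced by a graph whose size depends on $k$ alone \cite{HKNR98}, although the dependence has to be at least exponential \cite{KR13}.

Much smaller graphs suffice when only the values up to a threshold $c$ matter. Chalermsook et al.\ \cite{CDK21} named such graphs \emph{connectivity-$c$ mimicking networks}, proved that $O(kc^4)$ edges are enough, and applied them to dynamic connectivity and survivable network design. Their constructions take time exponential in $c$. Liu \cite{Liu23} lowered the size to $O(kc^3)$ and gave a randomized algorithm that is polynomial for every $c$ and outputs $O(kc^3\log^{3/2}n\log\log n)$ edges on an $n$-vertex graph. Jiang, Huang, Saranurak and Zhang \cite{JHSZ22} refined this method to obtain $O(kc^3\log^{3/2}(kc))$ edges. To our knowledge this is the best previous polynomial-time bound; see the recent account in \cite{ESW26}.

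All of these proofs obtain a size linear in $k$ by splitting the graph recursively along sparse cuts, sparsifying the pieces, and gluing the results. In the polynomial-time algorithms the cuts come from an approximation algorithm for sparsest cut, such as that of \cite{ALN05}, and the pieces are handled with the matroid methods of Kratsch and Wahlstr\"om \cite{KW20}. The approximation and the depth of the recursion account for the logarithmic factors.

We show that the splitting is unnecessary. We attach to each edge a $kc\times 2c$ matrix, the difference of two rank-one matrices, and select edges by computing a basis $c-1$ times. A one-line identity, equation \eqref{eq:key} below, shows that any one unselected edge can be contracted, whatever the expansion of the graph. Thus the proof needs no sparsest cut algorithm, no gluing lemma and no analysis of a recursion. It also dispenses with the reduction to vertex cuts, the representation theorem for gammoids and the representative sets lemma.

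\subsection{Our Results}

The following theorem implies the main result of Liu \cite[Theorem 1]{Liu23}. As in that paper, capacities are integers and the algorithm is randomized with exponentially small error probability. (There the randomness is used to represent gammoids.)

\begin{theorem}
\label{thm:main}
There is a randomized algorithm that takes an edge-capacitated graph $G$ on $n$ vertices, a set $\T$ of $k\ge1$ terminals and an integer $c\ge1$, runs in time $n^{O(1)}$, and outputs a graph $H$ with at most $2kc^3$ edges. With probability at least $1-2^{-n}$, the graph $H$ is a connectivity-$c$ mimicking network for $G$.
\end{theorem}

The existence bound \cite[Theorem 2]{Liu23} therefore no longer needs its own argument.

\begin{theorem}
\label{thm:exist}
Every edge-capacitated graph with $k\ge 1$ terminals has a connectivity-$c$ mimicking network with at most $2kc^3$ edges.
\end{theorem}

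\subsection{Related work}

\paragraph{Cut covering.}
Our outer loop is that of Kratsch and Wahlstr\"om \cite{KW20}, which Liu also follows: find a small superset of the essential elements, eliminate one element outside it, and start again. We also take from \cite{KW20} the idea of detecting essential elements by a tensor product, which builds on work of Lov\'asz \cite{Lov77} and Marx \cite{Mar09}. Our probe arcs play the role of their sink-only copies, and Lemma~\ref{lem:routes} is an edge version of their observation on essential vertices (see also \cite{Liu23}). Shrinking one factor of the product is Liu's idea, and in \cite{Liu23} it relies on expansion. The new step here is to antisymmetrize the product, which allows that factor to have dimension $2c$ in every undirected graph.

\paragraph{Network coding.}
Our vectors come from a random linear network code \cite{KM03,HMK06}, in the form that Cheung, Lau and Leung \cite{CLL13} used to compute edge connectivities. Such a code is a concrete representation of a gammoid. We need only one of its properties, and we include the standard proof.

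\paragraph{Kernelization and multiway cuts.}
Koana and Kumabe \cite{KK26} recently derandomized the cubic cut-covering lemma of \cite{KW20}. For partitions of the terminals into any number of parts, deterministic constructions were given by Eiben, Sharma and Wahlstr\"om \cite{ESW26} and by Sheng and Xiao \cite{SX26}. The latter also uses no decomposition, and gives $O(k^5c^6)$ edges in our setting. Our way of marking edges, by successive disjoint bases each of which must meet the cut, appears in \cite{SX26}. It is analogous to the successive spanning forests of Nagamochi and Ibaraki \cite{NI92}.

\subsection{Future directions}

\paragraph{Size and running time.}
We do not resolve the questions of \cite{Liu23} on whether $O(kc^2)$ edges suffice, or whether the running time can be nearly linear in the graph and polynomial in $c$. Our algorithm repeats all of its linear algebra after each contraction.

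\paragraph{Derandomization.}
Randomness is used only to keep one polynomial per essential edge from vanishing. It would be interesting to remove it, perhaps by the methods of \cite{KK26}, while keeping $O(kc^3)$ edges.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Terminals and connectivity}
\label{sec:terminals}

Graphs are undirected and loopless, and an edge of capacity $w$ counts as $w$ parallel edges. For a vertex set $S$, let $\partial S$ be the set of edges with exactly one end in $S$. For $A\subseteq\T$, an \emph{$A$-side} is a vertex set $S$ with $S\cap\T=A$. Let $\lambda_G(A)$ be the least value of $|\partial S|$ over all $A$-sides, and call the $A$-sides attaining it \emph{minimum}.

\begin{definition}[Mimicking network \cite{CDK21,Liu23}]
A graph $H$ with $\T\subseteq V(H)$ is a \emph{connectivity-$c$ mimicking network} for $G$ if
\[
\min(\lambda_H(A),c)=\min(\lambda_G(A),c)\qquad\text{for all }A\subseteq\T.
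\]
\end{definition}

We make two standard reductions. First, keep at most $c$ edges between any two vertices. This preserves $\min(|\partial S|,c)$ for every $S$. If $c\ge n$, at most $cn^2\le c^3$ edges remain and Theorem~\ref{thm:main} is trivial, so we assume $c<n$.

Second, replace each terminal by a new vertex joined to it by $c$ parallel edges, the old vertex becoming a non-terminal. A cut with fewer than $c$ edges cannot separate the two, so the truncated values are again preserved. The graph now has $n$ non-terminals and $O(n^3)$ edges. It is also \emph{normal}, by which we mean that every terminal has degree $c$ and no two terminals are adjacent. An edge is \emph{inner} if both of its ends are non-terminals. A normal graph has exactly $kc$ other edges.

\begin{definition}[Essential edges]
An inner edge $e$ is \emph{essential} if there is a set $A\subseteq\T$ with $\lambda_G(A)<c$ such that $e\in\partial S$ for every minimum $A$-side $S$. Any such $S$ is a \emph{witness} for $e$.
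\end{definition}

Contracting an inner edge $e$, and deleting the resulting loops, keeps the graph normal and retains exactly the cuts that avoid $e$. So no value $\lambda_G(A)$ decreases, and if $e$ is not essential then no value below $c$ increases. Hence \emph{contracting one nonessential inner edge gives a connectivity-$c$ mimicking network}.

\subsection{Disjoint paths and polynomials}

We use two classical results, together with the fact that Gaussian elimination over $\Q$ takes polynomial time \cite{Edm67}.

\begin{lemma}[Menger's theorem]
\label{lem:menger}
Let $A$ be a vertex set and $z\notin A$ a vertex in a directed multigraph. If at least $r$ arcs leave every vertex set that contains $A$ and avoids $z$, then there are $r$ arc-disjoint paths from $A$ to $z$.
\end{lemma}

\begin{lemma}[Schwartz--Zippel \cite{Sch80,Zip79}]
\label{lem:sz}
A nonzero polynomial over $\Q$ of total degree at most $d$ vanishes with probability at most $d/R$ when its variables are drawn independently and uniformly from $\{1,\dots,R\}$.
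\end{lemma}

\section{Polynomial Time Vertex Sparsification}
\label{sec:main}

We explain the idea in Section~\ref{sec:overview} and give the complete proof in Section~\ref{sec:proof}.

\subsection{Overview of proof}
\label{sec:overview}

Suppose each edge carries a number in each direction. The terminals send whatever they like, and each non-terminal sends fixed random linear combinations of the numbers it receives. Call a consistent assignment $h$ a \emph{signal}. The signals form a space of dimension $kc$. Each non-terminal $w$ also displays one more random combination $h(w)$ of what it receives.

In this language, the argument of \cite{KW20} runs as follows. Given an essential edge and its cut, one finds signals $h$ and $h'$ that live on opposite sides of the cut and are nonzero at the respective ends of the edge. Then $h(w)h'(w')$ vanishes on every uncut edge $ww'$. As functions of the edge, such products lie in a space of dimension $(kc)^2$, and the number of essential edges is at most $c$ times this dimension. Liu takes $h'$ from a fixed subspace of small dimension. Since $h'$ must vanish on a whole side of the cut, this works when that side has few terminals, which is what the expander decomposition provides.

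We use instead the expression $h(w)h'(w')-h(w')h'(w)$. It also vanishes on uncut edges, and \emph{it does not change when $h'$ is replaced by $p=h+h'$}. The signal $p$ need not vanish on either side. It only has to vanish on the cut itself, because any signal that does so splits into two signals, one on each side. Together with the values at the two ends of the essential edge, this makes at most $2c$ linear conditions on $p$, however the terminals are divided. So $p$ can be taken from a fixed random space of dimension $2c$, and the total dimension drops to $kc\cdot 2c$.

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:exist}}
\label{sec:proof}

Both theorems follow from the next lemma.

\begin{lemma}
\label{lem:key}
Given a normal graph $G$ and $\delta\in(0,1)$, a randomized algorithm finds a set $F$ of at most $2kc^2(c-1)$ inner edges that, with probability at least $1-\delta$, contains every essential edge. Its running time is polynomial in the size of $G$ and $\log(1/\delta)$.
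\end{lemma}

Replace each edge by two opposite arcs. Give each non-terminal $w$ one further arc, its \emph{probe}, with tail $w$ and no head. For a vector $p$ indexed by arcs, $p(w)$ denotes its entry on the probe of $w$. The $kc$ arcs whose tails are terminals are the \emph{source arcs}. A \emph{route} is a sequence of distinct arcs $a_1,\dots,a_\ell$ such that $a_1$ is a source arc and $\head(a_i)=\tail(a_{i+1})\notin\T$ for all $i<\ell$.

\begin{lemma}
\label{lem:routes}
Let $e=uv$ be essential with witness $S$. Let $C$ consist of both arcs of every edge in $\partial S$, together with the probes of $u$ and $v$. Then $|C|\le 2c$, and there are $|C|$ arc-disjoint routes whose last arcs are the arcs of $C$.
\end{lemma}

\begin{proof}
Put $A=S\cap\T$ and $\lambda=|\partial S|\le c-1$, so $|C|=2\lambda+2\le2c$. Say $u\in S$ and $v\notin S$. Form a digraph on $S$ and a new vertex $z$: keep the arcs with both ends in $S$, and make $z$ the head of the $\lambda+1$ arcs of $C$ whose tails lie in $S$.

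Let $A\subseteq X\subseteq S$, so that $X$ is an $A$-side of $G$. If $u\in X$, then $|\partial X|+1\ge\lambda+1$ arcs leave $X$. If $u\notin X$, then $e\notin\partial X$, so $X$ is not minimum and $|\partial X|\ge\lambda+1$ arcs leave $X$. Lemma~\ref{lem:menger} gives $\lambda+1$ arc-disjoint paths from $A$ to $z$, one through each arc entering $z$. Starting each path at its last vertex in $A$ turns it into a route.

These routes use only arcs with tails in $S$. The same argument for $V(G)\setminus S$, $\T\setminus A$ and $v$ gives the other $\lambda+1$ routes, using only arcs with tails outside $S$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $N$ be the number of arcs, including probes. Below, ``random'' entries are independent and uniform in $\{1,\dots,R\}$, where $R=\lceil 3cN^2/\delta\rceil$.

\paragraph{Constructing $F$.}
Let $Z$ be an $N\times N$ matrix indexed by arcs, where $Z_{a,b}$ is random if $\head(b)=\tail(a)\notin\T$ and zero otherwise. Let $Y$ be an $N\times2c$ matrix that is random in the rows of source arcs and zero elsewhere. If $I-Z$ is singular, return $F=\emptyset$. Otherwise put $M=(I-Z)^{-1}$. For each non-terminal $w$ define two column vectors:
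\begin{itemize}
\item $x_w\in\Q^{kc}$ lists the entries of $M$ in the row of the probe of $w$ and the columns of source arcs;
\item $y_w\in\Q^{2c}$ lists the entries of $MY$ in the row of the probe of $w$.
\end{itemize}
To each inner edge $f=ww'$, with its ends in an arbitrary order, assign the matrix
\[
W_f=x_w\,y_{w'}^{\top}-x_{w'}\,y_w^{\top}\in\Q^{kc\times2c}.
\]
Now perform $c-1$ rounds. In each round, choose a set of unmarked inner edges whose matrices form a basis for the span of the matrices of all unmarked inner edges, and mark them. Return the set $F$ of marked edges. A round marks at most $2kc^2$ edges, which gives the size bound. All numbers have polynomial bit length, so Gaussian elimination gives the time bound.

It remains to show that a fixed essential edge $e=uv$ is marked with probability at least $1-\delta/N$, since there are at most $N$ edges. Fix a witness $S$ for $e$, and take $C$ and the routes from Lemma~\ref{lem:routes}.

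\paragraph{Prescribing values on the cut.}
Treat the random entries as variables. Let $B$ be the square submatrix of $\adj(I-Z)\,Y$ with rows $C$ and columns $1,\dots,|C|$, where $\adj$ is the adjugate. The polynomial $\Phi=\det(I-Z)\det B$ has degree at most $N+|C|N\le3cN$.

To see that $\Phi$ is not the zero polynomial, set $Z_{a,b}=1$ when $a$ immediately follows $b$ on a route, set $Y_{a,j}=1$ when $a$ is the first arc of the $j$th route, and set all other variables to zero. Then $Z$ is nilpotent, so $\det(I-Z)=1$ and $\adj(I-Z)=I+Z+Z^2+\cdots$. For $j\le|C|$, the $j$th column of $\adj(I-Z)\,Y$ is therefore the indicator vector of the $j$th route. Hence $B$ is a permutation matrix and $\Phi=\pm1$.

By Lemma~\ref{lem:sz}, the random entries satisfy $\Phi\ne0$ with probability at least $1-\delta/N$. Assume that they do. Then $M$ exists and the rows of $MY$ indexed by $C$ are linearly independent. So there is $\beta\in\Q^{2c}$ such that $p=MY\beta$ satisfies
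\[
p(u)=p(v)=1,\qquad p=0\text{ on both arcs of every edge in }\partial S.
\]

\paragraph{Restricting to one side.}
Let $\sigma\colon V(G)\to\{0,1\}$ be the indicator of $S$, and put $h(a)=\sigma(\tail(a))\,p(a)$ for every arc $a$. Since $p$ vanishes on arcs that cross the cut, every arc $b$ with a head also satisfies $h(b)=\sigma(\head(b))\,p(b)$. As $Z_{a,b}\ne0$ only if $\head(b)=\tail(a)$, we get
\[
\bigl((I-Z)h\bigr)(a)=\sigma(\tail(a))\cdot\bigl((I-Z)p\bigr)(a)=\sigma(\tail(a))\cdot(Y\beta)(a).
\]
Thus $(I-Z)h$ is zero outside the source arcs. Let $\alpha\in\Q^{kc}$ list its entries on the source arcs. From $h=M(I-Z)h$ and $p=MY\beta$ we read off $h(w)=\alpha^{\top}x_w$ and $p(w)=y_w^{\top}\beta$ for each non-terminal $w$. Therefore every inner edge $f=ww'$ satisfies
\begin{equation}
\label{eq:key}
\alpha^{\top}W_f\,\beta=h(w)p(w')-h(w')p(w)=\bigl(\sigma(w)-\sigma(w')\bigr)\,p(w)\,p(w').
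\end{equation}
This is $0$ if $f\notin\partial S$, and it is $\pm1$ if $f=e$.

\paragraph{The edge $e$ is marked.}
Suppose not. Then in each round $W_e$ is a linear combination of the matrices of the edges marked in that round. By \eqref{eq:key}, one of these edges lies in $\partial S$. The $c-1$ rounds thus give $c-1$ distinct edges of $\partial S$ other than $e$, contradicting $|\partial S|<c$.
\end{proof}

The sparsifier is obtained by applying the lemma after every contraction, as in Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\caption{A connectivity-$c$ mimicking network for a normal graph $G$ with $n$ non-terminals.}
\label{alg:main}
\DontPrintSemicolon
$H\gets G$\;
\While{true}{
Compute $F$ by applying Lemma~\ref{lem:key} to $H$, with $\delta=2^{-n}/n$ and fresh randomness.\;
\lIf{$F$ contains every inner edge of $H$}{\Return $H$}
Contract one inner edge of $H$ outside $F$, and delete loops.\;
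}
\end{algorithm}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:exist}]
Apply the reductions of Section~\ref{sec:terminals} and run Algorithm~\ref{alg:main}. Each contraction merges two non-terminals, so Lemma~\ref{lem:key} is applied at most $n$ times, each time to a normal graph with $O(n^3)$ edges. The running time is therefore $n^{O(1)}$. At the end every inner edge lies in $F$, so
\[
|E(H)|\le 2kc^2(c-1)+kc\le2kc^3.
\]
With probability at least $1-n\delta=1-2^{-n}$, every set $F$ computed contains all essential edges of the current graph. In that case each contracted edge is nonessential when it is contracted, and $H$ is a connectivity-$c$ mimicking network for $G$. This proves Theorem~\ref{thm:main}. Since the success probability is positive, Theorem~\ref{thm:exist} follows.
\end{proof}

\end{document}
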